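# A short proof of Gillespie's theorem on acyclic complexes of FP-injective modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a Ding–Chen ring, Gillespie showed that the cycles of acyclic complexes of FP-injective modules are the fibrant objects of a model for the stable module category, and that they are dual to the Gorenstein flat modules. We give a short proof of his whole theorem from textbook facts. The point is that these cycles form the right Ext-orthogonal of the finitely presented modules of finite projective dimension. This also shows that the model structure is finitely generated.

## 1. Introduction

Throughout, $R$ is a *Ding–Chen ring*: it is left and right coherent, and for some $d\ge 0$ it has FP-injective dimension at most $d$ on both sides. Here $\operatorname{FP-id}M\le d$ means that $\operatorname{Ext}^{i}(C,M)=0$ for all finitely presented $C$ and all $i>d$. Modules are left modules unless stated otherwise. Orthogonal classes refer to $\operatorname{Ext}^1$, and $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. We use the following classes.

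- $\mathcal{FI}$ and $\mathcal{FP}={}^\perp\mathcal{FI}$ are the FP-injective and the FP-projective modules. The modules in $\omega=\mathcal{FP}\cap\mathcal{FI}$ are called *FP-pro-injective*.
- $\mathcal W$ is the class of modules of finite flat dimension. The stable module category $\operatorname{Stmod}(R)$ is the triangulated localization $R\text{-Mod}/\mathcal W$.
- $\mathcal Z$ is the class of cycles of acyclic complexes of FP-injective modules.
- $\mathcal{DI}$ (resp. $\mathrm w\mathcal{DI}$) is the class of cycles of acyclic complexes $X$ of injective (resp. FP-injective) modules such that $\operatorname{Hom}(A,X)$ is acyclic for all $A\in\mathcal{FI}$. These are the *(weakly) Ding injective* modules.
- An acyclic complex $X$ with terms in $\omega$ is *totally acyclic* if $\operatorname{Hom}(T,X)$ and $\operatorname{Hom}(X,T)$ are acyclic for all $T\in\omega$. The cycles of such complexes form the class $\mathcal{GFP}$.
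- $\mathcal{GF}$ is the class of *Gorenstein flat* right modules: the cycles of acyclic complexes $Y$ of flat right modules with $Y\otimes I$ acyclic for every injective $I$.

A pair $(\mathcal X,\mathcal Y)$ of classes of modules on opposite sides is a *duality pair* [HJ] if $M\in\mathcal X\Leftrightarrow M^+\in\mathcal Y$ and $\mathcal Y$ is closed under finite sums and summands. It is *complete* [GI1] if $(\mathcal Y,\mathcal X)$ is also a duality pair, and $\mathcal X$ contains $R$ and is closed under coproducts and extensions.

**Theorem A** (Gillespie [G, Theorem 1.1]).

**(a)** $\mathcal Z=({}^\perp\mathrm w\mathcal{DI})^\perp=({}^\perp(\mathcal{FI}\cup\mathcal{DI}))^\perp$. If $X$ is an acyclic complex of FP-injectives, then $\operatorname{Hom}(T,X)$ is acyclic for all $T\in\omega$.

**(b)** $\mathcal{FP}\cap\mathcal Z=\mathcal{GFP}$, and every acyclic complex with terms in $\omega$ is totally acyclic.

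**(c)** $\mathfrak M=(\mathcal{FP},\mathcal W,\mathcal Z)$ is a cofibrantly generated hereditary abelian model structure on $R\text{-Mod}$.

**(d)** $\mathcal{GFP}$ is a Frobenius category, and $\operatorname{Stmod}(R)=\operatorname{Ho}(\mathfrak M)$ is triangle equivalent to its stable category.

**(e)** The following are equivalent for a module $M$.

1. $M\in\mathcal Z$.
2. There is an exact sequence $0\to D\to A\to M\to0$ with $D\in\mathcal{DI}$ and $A\in\mathcal{FI}$.
3. $\operatorname{Ext}^i(T,M)=0$ for all $T\in\omega$ and $i\geq1$.
4. There is an exact sequence $0\to M\to D\to A\to0$ with $D\in\mathcal{DI}$ and $A\in\mathcal{FI}$ that stays exact under $\operatorname{Hom}(T,-)$ for all $T\in\omega$.

**(f)** $(\mathcal{GF},\mathcal Z)$ is a complete duality pair, and both classes are closed under products and coproducts.

### Previous work

The only proof I know of is the one in [G]. The sequel [GI2] builds on it to treat complexes. That proof develops a general method for merging cotorsion pairs, and uses FP-injective covers to decompose weakly Ding injective modules, following Iacob. It also relies on:

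- Becker's coderived cotorsion pair [Be];
- Šťovíček's theorems on coacyclic complexes of FP-injectives and on acyclic complexes of injectives [S2];
- deconstructibility of intersections [S1];
- FP-projective periodicity [SS, BHP];
- the Šaroch–Šťovíček description of Gorenstein flat modules [SS].

### What is new

The proof below invokes none of these results. Let $\mathcal S$ be the class of finitely presented modules of projective dimension at most $d$. Up to isomorphism it is a set. We obtain Theorem A by proving the following additional statement.

**Theorem B.** We have
$$\mathcal Z=\mathcal S^\perp,\qquad \mathcal{GF}=\{L:\operatorname{Tor}_1(L,S)=0\text{ for all }S\in\mathcal S\}.$$
Moreover, $\mathfrak M$ has generating cofibrations and generating trivial cofibrations that are maps between finitely presented modules.

The first formula and the model structure come from one embedding lemma and dimension shifting (§3). The duality (f) becomes the usual duality between Ext and Tor. Part (b) needs a special case of periodicity, which we prove directly (§4).

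For noetherian $R$, the formulas correspond to the tilting description of Gorenstein injective modules by Angeleri Hügel, Herbera and Trlifaj [AHT], which is the model for our approach. A related connection between tilting and commutative Ding–Chen rings appears in [WLH]. Lemmas 1, 2, 4 and 5 are known. We prove them so that the argument depends only on the general facts in §2.

## 2. Standard facts

**Cotorsion pairs.** A cotorsion pair $(\mathcal A,\mathcal B)$ is *complete* if every module $M$ has *approximation sequences*
$$0\to B\to N\to M\to0,\qquad 0\to M\to B'\to N'\to0$$
with $N,N'\in\mathcal A$ and $B,B'\in\mathcal B$. It is *hereditary* if $\operatorname{Ext}^{\ge1}(\mathcal A,\mathcal B)=0$. This is equivalent to $\mathcal A$ being closed under kernels of epimorphisms, and to $\mathcal B$ being closed under cokernels of monomorphisms. The following hold over any ring.

- **(F1)** For a set $\mathcal U$ of modules, $({}^\perp(\mathcal U^\perp),\mathcal U^\perp)$ is a complete cotorsion pair (Eklof–Trlifaj; [GT, 3.2.1]). It is hereditary if each member of $\mathcal U$ has a first syzygy in $\mathcal U$.
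- **(F2)** A class ${}^\perp\mathcal B$ is closed under transfinite extensions (Eklof's lemma; [GT, 3.1.2]).
- **(F3)** The modules of flat dimension at most $n$ form the left class of a complete hereditary cotorsion pair [GT, 4.1.3].

By (F1) and coherence, $(\mathcal{FP},\mathcal{FI})$ is complete and hereditary.

**Model structures.** A class is *thick* if it is closed under summands and has the two-out-of-three property for short exact sequences.

- **(F4)** Suppose that $\mathcal V$ is thick and that $(\mathcal Q,\mathcal V\cap\mathcal R)$ and $(\mathcal Q\cap\mathcal V,\mathcal R)$ are complete hereditary cotorsion pairs. Then $(\mathcal Q,\mathcal V,\mathcal R)$ is a hereditary abelian model structure. Its fibrations and trivial fibrations are the epimorphisms with kernel in $\mathcal R$ and in $\mathcal V\cap\mathcal R$, respectively [H]. Its homotopy category is the triangulated localization at $\mathcal V$, and is triangle equivalent to the stable category of the Frobenius category $\mathcal Q\cap\mathcal R$ [G2, §6.7 and Chapter 8].

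**Coherence.** A finitely presented module $C$ has a resolution by finitely generated projectives. Hence $\operatorname{Ext}^i(C,-)$ and $\operatorname{Tor}_i(-,C)$ commute with both products and coproducts, and
$$\operatorname{Ext}^i(C,L^+)\cong\operatorname{Tor}_i(L,C)^+,\qquad \operatorname{Tor}_i(M^+,C)\cong\operatorname{Ext}^i(C,M)^+.\tag{1}$$
The first isomorphism holds for arbitrary $C$. It follows that $\operatorname{fd}M=\operatorname{FP-id}M^+$ and $\operatorname{FP-id}M=\operatorname{fd}M^+$, on either side.

Finally, if $X$ is acyclic and $\operatorname{Ext}^1(N,Z_nX)=0$ for all $n$, then $\operatorname{Hom}(N,X)$ is acyclic. We use this, and its analogues for $\operatorname{Hom}(X,N)$ and $X\otimes N$, without comment.

## 3. The cotorsion pair

**Lemma 1** (Ding–Chen [DC]). *For a left or right module $M$, if one of $\operatorname{fd}M$ and $\operatorname{FP-id}M$ is finite, then both are at most $d$. In particular, the thick class $\mathcal W$ contains $\mathcal{FI}$.*

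*Proof.* For $C$ finitely presented, $F$ flat and $i>d$, we have $\operatorname{Ext}^i(C,F)\cong\operatorname{Ext}^i(C,R)\otimes F=0$. By induction on flat dimension, $\operatorname{fd}M<\infty$ implies $\operatorname{FP-id}M\le d$. Applied to $M^+$, this says that $\operatorname{FP-id}M<\infty$ implies $\operatorname{fd}M\le d$. ∎

The next lemma is the coherent version of the hulls of Auslander and Buchweitz [AB]. The proof is the classical dualization argument; compare [Bu].

**Lemma 2.** *Every finitely presented module $C$ embeds in a module of $\mathcal S$.*

*Proof.* Write $(-)^*=\operatorname{Hom}(-,R)$, and let $P$ be a resolution of $C$ by finitely generated projectives. The complex $P^*$ has no cohomology above degree $d$. By right coherence there is a quasi-isomorphism $Q\to P^*$, where $Q$ is a complex of finitely generated projective right modules with $Q^i=0$ for $i>d$.

Its cone $Y$ is an acyclic complex of finitely generated projectives. The cycles of $Y$ are finitely presented, so
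$$\operatorname{Ext}^1(Z_nY,R)\cong\operatorname{Ext}^{d+1}(Z_{n-d}Y,R)=0.$$
Thus $Y^*$ is acyclic, and $P\cong P^{**}\to Q^*$ is a quasi-isomorphism. So the complex
$$0\to (Q^d)^*\to\cdots\to(Q^0)^*\to(Q^{-1})^*\to\cdots$$
has homology $C$ in degree $0$ and is exact elsewhere. Therefore $\operatorname{coker}((Q^1)^*\to(Q^0)^*)$ belongs to $\mathcal S$ and contains $C$. ∎

**Proposition 3.** *We have $\mathcal Z=\mathcal S^\perp$ and $\mathcal W\cap\mathcal Z=\mathcal{FI}$. The pair $(\mathcal{FP}\cap\mathcal W,\mathcal Z)$ is a complete hereditary cotorsion pair, and the modules in its left class have projective dimension at most $d$.*

*Proof.* Put $\mathcal B=\mathcal S^\perp$ and $\mathcal A={}^\perp\mathcal B$. By (F1), $(\mathcal A,\mathcal B)$ is a complete hereditary cotorsion pair. The class $\mathcal B$ contains the $d$-th cosyzygy of every module, so the modules in $\mathcal A$ have projective dimension at most $d$. It also contains $\mathcal{FI}$. Hence $\mathcal A\subseteq\mathcal{FP}\cap\mathcal W$.

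Let $M\in\mathcal W\cap\mathcal B$ and let $C$ be finitely presented. Applying Lemma 2 $d$ times gives an exact sequence
$$0\to C\to S^0\to\cdots\to S^{d-1}\to C'\to0$$
with $S^i\in\mathcal S$ and $C'$ finitely presented. Then $\operatorname{Ext}^1(C,M)\cong\operatorname{Ext}^{d+1}(C',M)=0$ by Lemma 1. Hence $\mathcal W\cap\mathcal B=\mathcal{FI}$.

Now let $M$ be any module, and take $0\to B\to N\to M\to0$ with $N\in\mathcal A$ and $B\in\mathcal B$.

- If $M\in\mathcal{FP}\cap\mathcal W$, then $B\in\mathcal W\cap\mathcal B=\mathcal{FI}$. The sequence splits, so $M\in\mathcal A$. Thus $\mathcal A=\mathcal{FP}\cap\mathcal W$.
- If $M\in\mathcal B$, then $N\in\mathcal A\cap\mathcal B=\omega$. Repeating with $B$ in place of $M$ gives an exact sequence
$$\cdots\to T_2\to T_1\to M\to0\qquad\text{with all }T_i\in\omega.\tag{2}$$
Splicing it with an injective coresolution of $M$ shows that $M\in\mathcal Z$.

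Conversely, if $X$ is an acyclic complex of FP-injectives and $S\in\mathcal S$, then $\operatorname{Ext}^1(S,Z_0X)\cong\operatorname{Ext}^{d+1}(S,Z_dX)=0$. Hence $\mathcal Z=\mathcal B$. ∎

To bring in the Ding injective modules we need the following fact, due to Mao–Ding and Gillespie; see [G1].

**Lemma 4.** *$(\mathcal W,\mathcal{DI})$ is a complete cotorsion pair.*

*Proof.* By Lemma 1 and (F3), $(\mathcal W,\mathcal W^\perp)$ is a complete hereditary cotorsion pair. We show that $\mathcal W^\perp=\mathcal{DI}$.

If $D\in\mathcal{DI}$, then $\operatorname{Ext}^{\ge1}(\mathcal{FI},D)=0$ by the definition. Modules in $\mathcal W$ have finite FP-injective coresolutions, so $D\in\mathcal W^\perp$.

Conversely, let $D\in\mathcal W^\perp$, and take $0\to D'\to E\to D\to0$ with $E\in\mathcal W$ and $D'\in\mathcal W^\perp$. Then $E\in\mathcal W^\perp$. An embedding of $E$ in an injective module has cokernel in $\mathcal W$, so it splits, and $E$ is injective. Repeat with $D'$, and splice the result with an injective coresolution of $D$. This gives an acyclic complex of injectives with all cycles in $\mathcal W^\perp\subseteq\mathcal{FI}^\perp$. Thus $D\in\mathcal{DI}$. ∎

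## 4. Periodic modules

Some periodicity argument is unavoidable: over a von Neumann regular ring, Theorem A(b) says that every acyclic complex of projectives is contractible. The next lemma is all we need. It is a special case of the periodicity theorem of [SS, BHP]. We prove it by a Kaplansky-style reduction to countable rank, a device familiar from the study of periodic flat modules [BG].

**Lemma 5.** *If $0\to K\to P\to K\to0$ is exact and $P$ is projective, then $K\in\mathcal{FP}$.*

*Proof.* Choose a free module $G$ with $P\oplus G$ free. After adding the split sequence $0\to G\to G\oplus G\to G\to0$, we may assume that $P$ is free. Fix a basis. We have $K=\ker\partial=\operatorname{im}\partial$ for an endomorphism $\partial$ of $P$, so we may regard $(P,\partial)$ as an acyclic complex of period one.

Call a submodule $U\subseteq P$ *good* if it is spanned by basis elements and is an acyclic subcomplex, that is, $\partial U=U\cap K$.

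*Claim: if $P\neq0$, there is a good $U\ne0$ with $\partial U\in\mathcal{FP}$.*

Let $U_0$ be spanned by one basis element. Suppose $U_n$ is spanned by finitely many basis elements. By coherence, $U_n\cap K=\ker(\partial|_{U_n})$ is finitely generated. So we can choose $U_{n+1}$, again spanned by finitely many basis elements, with
$$U_n+\partial U_n\subseteq U_{n+1},\qquad U_n\cap K\subseteq\partial U_{n+1}.$$
Then $U=\bigcup_n U_n$ is good, and $\partial U$ is the ascending union of the finitely presented modules $\partial U_n$. For $A\in\mathcal{FI}$, the telescope sequence
$$0\to\bigoplus_n\partial U_n\to\bigoplus_n\partial U_n\to\partial U\to0$$
gives $\operatorname{Ext}^2(\partial U,A)=0$. The sequence $0\to\partial U\to U\to\partial U\to0$ gives $\operatorname{Ext}^1(\partial U,A)\cong\operatorname{Ext}^2(\partial U,A)$. This proves the claim.

If $V$ is good, then $P/V$ is again free and acyclic, and good submodules of $P/V$ have good preimages in $P$. Unions of chains of good submodules are good. Applying the claim to successive quotients therefore gives a continuous chain $(V_\alpha)$ of good submodules, from $0$ to $P$, with $\partial(V_{\alpha+1}/V_\alpha)\in\mathcal{FP}$. The modules $\partial V_\alpha=V_\alpha\cap K$ form a continuous filtration of $K$ with factors $\partial(V_{\alpha+1}/V_\alpha)$. By (F2), $K\in\mathcal{FP}$. ∎

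## 5. Proof of Theorems A and B

**(a)** By Lemma 4 and Proposition 3,
$${}^\perp(\mathcal{FI}\cup\mathcal{DI})=\mathcal{FP}\cap\mathcal W={}^\perp\mathcal Z.$$
Since $\mathcal{FI}\cup\mathcal{DI}\subseteq\mathrm w\mathcal{DI}\subseteq\mathcal Z$, this class also equals ${}^\perp\mathrm w\mathcal{DI}$. Its right orthogonal is $\mathcal Z$. The second assertion holds because $\omega\subseteq{}^\perp\mathcal Z$.

**(b)** Let $X$ be acyclic with terms in $\omega$. Put $M=\bigoplus_n Z_nX$ and $T=\bigoplus_n X_n$, so that there is an exact sequence $0\to M\to T\to M\to0$. Since $T\in{}^\perp\mathcal Z$, Proposition 3 shows that $T\in\mathcal{FP}$ and $\operatorname{pd}T\le d$.

Apply the horseshoe lemma, using the same projective resolution of $M$ at both ends. On $d$-th syzygies it gives an exact sequence $0\to K\to P\to K\to0$ with $P$ projective. For $A\in\mathcal{FI}$, dimension shifting and Lemma 5 give
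$$\operatorname{Ext}^1(M,A)\cong\operatorname{Ext}^{d+1}(M,A)\cong\operatorname{Ext}^1(K,A)=0.$$
So all cycles of $X$ lie in $\mathcal{FP}\cap\mathcal Z\subseteq{}^\perp\omega\cap\omega^\perp$. Hence $X$ is totally acyclic, and $\mathcal{GFP}\subseteq\mathcal{FP}\cap\mathcal Z$.

For the reverse inclusion, note that for any $M\in\mathcal{FP}$, repeated approximation with respect to $(\mathcal{FP},\mathcal{FI})$ gives an exact sequence
$$0\to M\to T^0\to T^1\to\cdots\tag{3}$$
with all cycles in $\mathcal{FP}$ and all $T^i\in\omega$. If also $M\in\mathcal Z$, splice (2) and (3). The resulting complex is totally acyclic by the above, so $M\in\mathcal{GFP}$.

**(c)** The model structure exists by Proposition 3 and (F4).

Consider an inclusion $K\subseteq R^n$. An epimorphism $p$ has the right lifting property against it if and only if $\operatorname{Ext}^1(R^n/K,\ker p)=0$. Indeed, after subtracting a lift of the map from $R^n$, a lifting problem becomes the problem of extending a map $K\to\ker p$ to $R^n$. Also, lifting against $0\subseteq R$ is the same as surjectivity.

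It follows that the inclusions $K\subseteq R^n$ with $K$ finitely generated form a set of generating cofibrations. Since $\mathcal Z=\mathcal S^\perp$, those with $R^n/K\in\mathcal S$ form a set of generating trivial cofibrations. All of these are maps between finitely presented modules.

**(d)** This follows from (b), (c) and (F4).

**(e)** We use that $\mathcal{DI}\subseteq\mathcal Z$, that $\mathcal Z$ is closed under extensions and cokernels of monomorphisms, and that $\operatorname{Ext}^{\geq1}(\omega,\mathcal Z)=0$. The implications $2\Rightarrow1\Rightarrow3$ are then immediate, and $4\Rightarrow3$ follows from the long exact Ext sequence.

For $1\Rightarrow2$ and $1\Rightarrow4$, take the two approximation sequences of $M$ with respect to $(\mathcal W,\mathcal{DI})$. In each, the term from $\mathcal W$ lies in $\mathcal W\cap\mathcal Z=\mathcal{FI}$. The sequence starting with $M$ stays exact under $\operatorname{Hom}(T,-)$ because $\operatorname{Ext}^1(T,M)=0$.

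For $3\Rightarrow1$, let $S\in\mathcal S$ and form the coresolution (3) of $S$. Its $d$-th cosyzygy $T$ lies in $\omega$, since $\operatorname{FP-id}S\le d$. Hence $\operatorname{Ext}^1(S,M)\cong\operatorname{Ext}^{d+1}(T,M)=0$, and $M\in\mathcal S^\perp=\mathcal Z$.

**(f)** Let $\mathcal G$ be the class of right modules $L$ with $\operatorname{Tor}_1(L,\mathcal S)=0$. Since $\mathcal Z=\mathcal S^\perp$, the isomorphisms (1) give
$$L\in\mathcal G\iff L^+\in\mathcal Z,\qquad M\in\mathcal Z\iff M^+\in\mathcal G.$$
Because $\mathcal S$ consists of finitely presented modules, both classes are closed under products and coproducts. They are also closed under summands and extensions, and $R\in\mathcal G$. So $(\mathcal G,\mathcal Z)$ has all the asserted properties, and it remains to show that $\mathcal G=\mathcal{GF}$.

If $L\in\mathcal{GF}$, then $L^+$ is a cycle of an acyclic complex of injectives. Thus $L^+\in\mathcal Z$ and $L\in\mathcal G$.

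Conversely, let $L\in\mathcal G$. Let $\mathcal W^\circ$ be the class of right modules of finite flat dimension. By Lemma 1, it is the right orthogonal of the set of $d$-th syzygies of finitely presented right modules. So (F1) gives an exact sequence
$$0\to L\to F\to L'\to0,\qquad F\in\mathcal W^\circ,\quad L'\in{}^\perp\mathcal W^\circ.$$
For $S\in\mathcal S$ we have $S^+\in\mathcal W^\circ$, so $\operatorname{Tor}_1(L',S)^+\cong\operatorname{Ext}^1(L',S^+)=0$. Hence $L'\in\mathcal G$, and therefore $F\in\mathcal G$. Now $F^+\in\mathcal W\cap\mathcal Z=\mathcal{FI}$, so $F$ is flat.

Repeat with $L'$, and splice the result with a projective resolution of $L$. This exhibits $L$ as a cycle of an acyclic complex $Y$ of flat modules. An injective module $I$ has $\operatorname{fd}I\le d$ by Lemma 1, so
$$\operatorname{Tor}_1(Z_nY,I)\cong\operatorname{Tor}_{d+1}(Z_{n-d}Y,I)=0$$
for all $n$. Thus $Y\otimes I$ is acyclic, and $L\in\mathcal{GF}$.

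This proves Theorem A. The three assertions of Theorem B were proved in Proposition 3, in (f) and in (c). ∎
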